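# Knapsack Secretary Admits a Competitive-Ratio Approximation Scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm for the knapsack secretary problem whose competitive ratio is within $\varepsilon$ of the best ratio achievable by any algorithm. For every fixed $\varepsilon>0$, it runs in time polynomial in the number of items and the integer capacity $B$. Values are arbitrary, the capacity is never exceeded, and the comparison is with all randomized cardinal algorithms, regardless of their running time. Previously, the best algorithm had ratio $0.178$ (Balkanski, Chatzitheodorou, Fotakis, and Tolias, 2026) and the best impossibility result was $0.36437$ (Garbea, Patel, and Pountourakis, 2026). Our proof shows that the problem is equivalent, up to $\varepsilon$, to a finite game with $\mathrm{poly}(1/\varepsilon)$ unknown items. It follows that the optimal ratio for every capacity, and the optimal ratio of the $1$-$B$ problem over all $B$, can be computed to any precision. For arbitrary real sizes, we reach the optimal ratio up to $\varepsilon$ in near-linear time using capacity $1+\varepsilon$. We do not evaluate the optimal ratio numerically.

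## 1 Introduction

In the secretary problem, values arrive in random order and one of them must be chosen on arrival. The optimal competitive ratio is $1/e$ [Dyn63]. In the knapsack secretary problem of Babaioff, Immorlica, Kempe, and Kleinberg [BIKK07], items also have sizes, and any set that fits in a knapsack may be accepted.

The ratio for this problem has been raised from $1/(10e)$ to $1/5.59$ over nearly twenty years [BIKK07, KRTV14, AKL21, KK25, BCFT26]. For most of that time, $1/e$ was the natural target. Garbea, Patel, and Pountourakis [GPP26] and Balkanski et al. [BCFT26] recently showed that this target cannot be reached. Their instances belong to the $1$-$B$ problem, in which the capacity is $B$ and every size is $1$ or $B$.

These results leave the problem without a conjectured answer, and the known bounds differ by a factor of two. Ordinal methods cannot close the gap, since algorithms that only compare values are limited to $1/(1+e)$ [ALSS22]. An optimal algorithm must be described for every list of real numbers it might see, and it was not known whether such an algorithm can be found or run efficiently.

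We show that it can, up to an arbitrarily small loss.

### 1.1 Reaching the optimal ratio

Normalize the capacity to $1$, and let $\Sigma\subseteq(0,1]$ be the set of allowed sizes. Write $\rho(\Sigma)$ for the optimal competitive ratio. Integer capacity $B$ corresponds to $\Sigma_B=\{1/B,2/B,\dots,1\}$, and the $1$-$B$ problem corresponds to $\{1/B,1\}$.

**Theorem 1.1.** *For every $\varepsilon>0$ and every finite $\Sigma$, there is a $(\rho(\Sigma)-\varepsilon)$-competitive algorithm. For fixed $\varepsilon$, its running time, including all preprocessing, is polynomial in the input length and $|\Sigma|$.*

The running time is therefore pseudo-polynomial for integer sizes, and polynomial for the $1$-$B$ problem. Three obstacles separate the problem from a finite optimization whose dimension is independent of $B$.

**Many items can matter.** The optimum may contain $B$ items, and many more may look optimal at some earlier time. We use a short initial sample to split the items into cheap and valuable ones. All but $\mathrm{poly}(1/\varepsilon)$ valuable items can be discarded. Once the sample is fixed, this decision does not depend on the arrival order, so the surviving items still arrive in random order.

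**Cheap items compete for capacity.** They cannot be discarded, because they are the reason that $1/e$ fails. However, every time block contains nearly the same supply of them. We replace this supply by a known menu, from which value is bought by paying capacity. An optimal algorithm can react to each cheap item separately, but we can imitate it by buying one block later.

**Values have no bounded range.** Hard instances use values that are very far apart, while an optimal algorithm must also compare values that are close. We cut the logarithmic value axis into randomly shifted windows. Our algorithm uses exact positions inside a window and only the order of different windows. A Ramsey argument shows that this loses almost nothing.

What remains is a finite game. We prove that every algorithm yields a strategy for the game, and that every strategy yields an algorithm. An optimal strategy is found by linear programming.

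### 1.2 Computing the ratio, and arbitrary sizes

Because the reduction works in both directions, it also applies to impossibility results.

**Theorem 1.2.** *For every finite rational $\Sigma$, the number $\rho(\Sigma)$ can be computed to any precision. So can $\inf_B\rho(\{1/B,1\})$, the optimal ratio of the $1$-$B$ problem. Moreover, for every finite $\Sigma$, no algorithm beats $\rho(\Sigma)+\varepsilon$ even on instances consisting of one fixed, known multiset, at most $\mathrm{poly}(1/\varepsilon)$ other items, and items of value zero.*

Garbea et al. ask how much is gained by choosing a better prior or by enriching the small items. The last statement shows that a known supply together with a bounded number of unknown items already gives nearly tight instances.

**Theorem 1.3.** *Let $\rho^*=\rho((0,1])$. For every $\varepsilon>0$, there is an algorithm for arbitrary real sizes that uses capacity $1+\varepsilon$, performs $O_\varepsilon(n\log n)$ operations, and obtains at least $\rho^*-\varepsilon$ times the optimum for capacity $1$. The best ratio achievable with capacity $1+\varepsilon$ tends to $\rho^*$ as $\varepsilon\to0$, and $\rho^*=\inf_B\rho(\Sigma_B)$.*

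**What we do not prove.** The linear programs are far too large to solve in practice, and we obtain no new numerical bound on $\rho^*$. For unrestricted real sizes, we do not obtain polynomial time and exact feasibility together, and we show only that $\rho^*$ can be approximated from above.

## 2 Related Work

**Knapsack secretary and random-order packing.** The guarantee of [BIKK07] was improved by Kesselheim, Radke, Tönnis, and Vöcking [KRTV14], by Albers, Khan, and Ladewig [AKL21], by Klimm and Knaack [KK25], and by Balkanski et al. [BCFT26]. For the $1$-$B$ problem, Abels, Ladewig, Schewior, and Stinzendörfer [ALSS22] obtained $1/e$ for $B=2$ and $1/(1+e)-o(1)$ for large $B$. Garbea et al. [GPP26] obtained $1/5.10-o(1)$ for every fixed $B$. Learning a density threshold from a sample, as we do for cheap items, is standard in random-order packing [DH09, AWY14].

| Problem | Best earlier ratio | Impossibility | This work |
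|---|---|---|---|
| $1$-$B$, all $B$ | $1/5.10-o(1)$ [GPP26] | $0.36437$ [GPP26] | Optimal up to $\varepsilon$, polynomial time |
| Integer sizes | $1/5.59$ [BCFT26] | $0.36437$ [GPP26] | Optimal up to $\varepsilon$, pseudo-polynomial time |
| Real sizes | $1/5.59$ [BCFT26] | $0.36437$ [GPP26] | $\rho^*-\varepsilon$ with capacity $1+\varepsilon$ |

**Matroid secretary and linear programs.** The matroid secretary conjecture was recently proved [Sin26], and its optimal ratio is $1/e$ [ABH+26]. Linear programs describe optimal ordinal algorithms for several secretary problems [BJS14, CCJ15], including the problem on any fixed matroid [ABHM26]. These programs rely on there being finitely many rankings. They do not describe cardinal algorithms.

**Ordinal and cardinal algorithms.** Ramsey reductions from cardinal to ordinal algorithms appear in [MSM85, CDFS19, EFGT22], and Gravin, Sun, and Tang [GST23] give a distributional version. The impossibility results of [GPP26, BCFT26] apply such reductions to one family with widely separated values. We use the same idea between windows, while keeping the cardinal information inside each window. This lets the reduction cover all instances.

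**Approximation schemes.** Günther, Maurer, Megow, and Wiese [GMMW13] introduced competitive-ratio approximation schemes for online scheduling under adversarial arrivals. Separating cheap items and retaining the smallest items of each value comes from offline knapsack algorithms [IK75, Law79]. Random shifting comes from [HM85].

**Position of this work.** Earlier work analyzes a particular algorithm or a particular hard family. We optimize over both. To our knowledge, this is the first competitive-ratio approximation scheme for knapsack secretary.

## 3 Preliminaries

### 3.1 Knapsack Secretary Problem

There are $n$ items with sizes $s_i\in\Sigma$ and values $v_i\ge0$. They arrive in uniformly random order. The algorithm knows $n$ and $\Sigma$, decides irrevocably on each arrival, and must keep the accepted size at most $1$. It is $\rho$-competitive if its expected value is at least $\rho\cdot\mathrm{OPT}$ on every instance. We define $\rho(\Sigma)$ as the supremum of all $\rho$ that are achievable for every $n$.

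By drawing $n$ uniform numbers and assigning them in sorted order, an algorithm can give the items independent uniform arrival times in $[0,1]$. Our algorithm also gives each item an independent random label to break ties, and we condition on these labels throughout. It ignores items of value zero. We count sampling a uniform number and rounding a logarithm as single operations.

The *density* of item $i$ is $d_i=v_i/s_i$. A *prefix* of a set is an initial segment in order of nonincreasing density. Let $f_X(x)$ be the fractional knapsack optimum of a set $X$ with capacity $x$. This function is concave and nondecreasing, and it is attained by a prefix and a fraction of one more item. By duality,

$$f_X(x)=\min_{\lambda\ge0}\Big(\lambda x+\sum_{i\in X}(v_i-\lambda s_i)^+\Big).\tag{1}$$

We have $\max_{i\in X}v_i\le f_X(1)\le2\,\mathrm{OPT}(X)$. For $0\le y\le f_X(1)$, let $g_X(y)=\min\{x:f_X(x)\ge y\}$.

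### 3.2 Sampling Cheap Items

Let $C$ be a set of items with values in $(0,a]$. Fix $p\in(0,1)$, $\Phi\ge\max\{a,f_C(1)\}$, and $0<\mu<\Phi$. Let $P$ be the shortest prefix of $C$ with value at least $2\Phi/p$, or all of $C$ if there is none. Call $A\subseteq C$ *typical* if

$$|v(A\cap Q)-p\,v(Q)|\le\mu\qquad\text{for every prefix }Q\subseteq P.$$

**Lemma 3.1.**

(i) *If $A$ contains each item independently with probability $p$, then $A$ is typical with probability at least $1-3a\Phi/\mu^2$.*

(ii) *If $A$ is typical, then $|f_A(x)-pf_C(x/p)|\le\mu$ for all $x\in[0,1]$.*

(iii) *If $A$ is typical and all densities in a prefix $Q\subseteq P$ are at least $d>0$, then $|s(A\cap Q)-p\,s(Q)|\le2\mu/d$.*

*Proof.* Let $Q_k$ be the first $k$ items of $P$, and let $M_k=v(A\cap Q_k)-p\,v(Q_k)$. These are partial sums of independent centered variables with total variance at most $pa\,v(P)\le3a\Phi$. Kolmogorov's inequality gives (i).

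Suppose all $|M_k|\le\mu$. Summation by parts bounds $|\sum_{i\le k}w_i(M_i-M_{i-1})|$ by $2\mu w_k$ if the weights are nonnegative and nondecreasing. It gives the bound $\mu$ if they are nonincreasing and lie in $[0,1]$. The weights $w_i=1/d_i$ give (iii). The weights $w_i=(1-\lambda/d_i)^+$, together with (1), give

$$|f_{A\cap P}(x)-pf_P(x/p)|\le\mu .$$

This is (ii) if $P=C$. Otherwise, $v(P)\ge2\Phi/p>f_C(1/p)$, so $s(P)>1/p$ and $f_P=f_C$ on $[0,1/p]$. Similarly, $v(A\cap P)\ge2\Phi-\mu>f_A(1)$, so $f_{A\cap P}=f_A$ on $[0,1]$. ∎

The next lemma uses one typical set to choose a threshold for another.

**Lemma 3.2.** *Let $R,A\subseteq C$ be typical, let $\kappa\ge\max\{a,4\mu\}$, and let $\kappa\le y\le f_R(1)$. Let $i$ be the first item of $R$, in density order, at which the cumulative value exceeds $y-\kappa$. Then the items of $A$ that precede $i$ have total size at most $g_R(y)$ and total value at least $y-3\kappa$.*

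*Proof.* Let $Q$ be the set of items of $C$ that precede $i$. Then $y-2\kappa\le v(R\cap Q)\le y-\kappa$. We have $Q\subseteq P$, since otherwise $v(R\cap Q)\ge2\Phi-\mu>\Phi\ge y$. Hence $v(A\cap Q)\ge v(R\cap Q)-2\mu\ge y-3\kappa$. By Lemma 3.1(iii),

$$s(A\cap Q)\le s(R\cap Q)+\frac{4\mu}{d_i}\le s(R\cap Q)+\frac{\kappa}{d_i}\le g_R(y).$$

The last inequality holds because extending $R\cap Q$ to value $y$ requires at least $\kappa$ more value, at density at most $d_i$. ∎

## 4 The Approximation Scheme

We first define the finite game and show that it is no harder than the secretary problem. We then turn its strategies into online algorithms.

Fix an integer $T\ge400$ and set

$$\varepsilon=1/T,\qquad\gamma=\varepsilon^2,\qquad\delta=\varepsilon^9,\qquad K=\Big\lceil T(T+2)\Big(1+\frac{1+\log_{1+\varepsilon}(2/\delta)}{\delta}\Big)\Big\rceil,$$

$$N=TK^2,\qquad G=\lceil\log_{1+\varepsilon}(T(K+T))\rceil,\qquad W=TG.$$

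Thus $K=O(\varepsilon^{-12}\log(1/\varepsilon))$, and

$$(K+T)(1+\varepsilon)^{-G}\le\varepsilon.\tag{2}$$

We prove guarantees with loss $O(\varepsilon)$. The theorems follow by rescaling $\varepsilon$.

### 4.1 Defining the Game

A *reference set* is a finite, possibly empty set $R$ of items with values in $(0,\delta]$ and $f_R(1)\le1$. It represents the cheap items of one time block. The game $\Gamma(R,\Sigma)$ has one player, who knows $R$ and $\Sigma$.

**Inputs.** An input is a multiset $J$ of at most $K$ *tokens*. A token has a size in $\Sigma$, an integer *level* $\ell\ge0$, and an integer *exponent* $z$. We require $-G\le z<W$ at level $0$, and $0\le z<W$ at positive levels. The token's *worth* is $(1+\varepsilon)^z$.

**Play.** There are $N$ slots, divided into $T$ consecutive phases of equal length. The tokens are placed uniformly at random in distinct slots, and the slots are revealed in order.

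On seeing a token, the player learns its size, its exponent, whether its level is $0$, and how its level compares with those of earlier tokens. The player accepts or rejects it immediately.

At the end of each phase, the player also *buys* a multiple $y$ of $\gamma$ with $0\le y\le f_R(1)$, at cost $g_R(y)$. The accepted sizes and the costs must sum to at most $1$.

**Payoff.** There are two cases.

- If $J$ has a token of positive level, the payoff is the worth of the accepted tokens at the highest level of $J$. The benchmark $\mathrm{opt}(J)$ is the largest worth of a set of such tokens with total size at most $1$.
- Otherwise, the payoff is the worth of all accepted tokens plus the total amount bought. The benchmark is

$$\mathrm{opt}(J)=\max_{J'\subseteq J,\ s(J')\le1}\Big(\mathrm{worth}(J')+Tf_R\Big(\frac{1-s(J')}{T}\Big)\Big).$$

By concavity of $f_R$, the payoff always lies in $[0,\mathrm{opt}(J)]$. Let $\mathrm{val}(R,\Sigma)$ be the largest $\rho\in[0,1]$ for which some strategy satisfies

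$$\mathbb E[\text{payoff}]\ge\rho\cdot\mathrm{opt}(J)-2\varepsilon\qquad\text{for every }J.\tag{3}$$

**Lemma 4.1.** *For finite $\Sigma$, an optimal strategy is given by a linear program of size $O_\varepsilon(|\Sigma|^{O(K)})$.*

*Proof.* Only the order of the positive levels matters. Since at most $K$ slots are occupied, there are $O_\varepsilon(|\Sigma|^K)$ inputs and histories, where a history records observations and past actions.

We use the sequence form [KMS96]. For each history $h$ and legal action $\alpha$, let $x(h,\alpha)$ be the product of the probabilities that the strategy assigns to the actions in $h$ and then to $\alpha$. Strategies correspond to nonnegative vectors in which $\sum_\alpha x(h,\alpha)$ equals the variable of the preceding decision, or $1$ at a first decision. For each $J$, the expected payoff is linear in $x$. We maximize $\rho$ subject to these constraints and (3). ∎

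### 4.2 Reduction from Cardinal Algorithms to the Game

**Lemma 4.2.** *Let $R$ be a reference set, and let $C$ consist of $T$ copies of $R$. Consider the instances formed by $C$, at most $K$ further items with sizes in $\Sigma$, and items of value zero. If ratio $\rho$ is achievable on these instances for every $n$, then $\mathrm{val}(R,\Sigma)\ge\rho-4\varepsilon$.*

*Proof.* We may assume $4\varepsilon<\rho\le1$. Let $n\ge T(K+|C|)^2$ be a multiple of $N$, and let $\mathrm{ALG}$ be $\rho$-competitive for this $n$.

*Step 1: simulation with visible levels.* Suppose first that the player sees the actual level of each token. Represent a token by an item of the same size and value $(1+\varepsilon)^{\ell(W+G)+z}$. Let $X$ consist of these items, $C$, and enough zero-valued items to make $n$ in total.

Divide the positions $1,\dots,n$ evenly among the slots. Give every item of $C$ an independent uniform position. When a token appears, give its item a uniform position within the current slot. Fill the other positions with zero-valued items, and run $\mathrm{ALG}$ on this sequence. If two items receive the same position, accept and buy nothing further.

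The player accepts a token when $\mathrm{ALG}$ accepts its item. If $\mathrm{ALG}$ accepts items of $C$ with total size $x_\tau$ in phase $\tau$, the player buys

$$y_\tau=\gamma\lfloor f_R(x_\tau)/\gamma\rfloor .$$

This costs at most $x_\tau$, so all actions are legal.

Consider independent uniform positions for the items of $C$ and the tokens. The simulation conditions these positions on the tokens having distinct slots. A uniformly random order conditions them on all positions being distinct. Each condition fails with probability at most $\varepsilon$. We can therefore couple the simulation to a true random-order run on $X$, with failure probability at most $2\varepsilon$.

Let $A_\tau$ be the items of $C$ placed in phase $\tau$. Note that $f_C(x)=Tf_R(x/T)$. Apply Lemma 3.1 with $p=1/T$, $a=\delta$, $\Phi=T$, and $\mu=\gamma/4$. All $T$ sets $A_\tau$ are typical except with probability $48\delta T^6\le\varepsilon$. In that case, the value that $\mathrm{ALG}$ takes from $C$ in phase $\tau$ is at most

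$$f_{A_\tau}(x_\tau)\le f_R(x_\tau)+\gamma/4\le y_\tau+5\gamma/4.$$

Suppose all tokens have level $0$. Outside an event of probability $3\varepsilon$, the payoff is at least the value of $\mathrm{ALG}$ minus $5\varepsilon/4$. Dropping one fractional item shows that $\mathrm{OPT}(X)\ge\mathrm{opt}(J)-\delta$. Hence

$$\mathbb E[\text{payoff}]\ge(\rho-3\varepsilon)\,\mathrm{OPT}(X)-5\varepsilon/4\ge(\rho-3\varepsilon)\,\mathrm{opt}(J)-2\varepsilon.\tag{4}$$

Suppose instead that the highest level is $\ell\ge1$, and put $w=(1+\varepsilon)^{\ell(W+G)}$. Every lower token has value at most $(1+\varepsilon)^{-G}w$. A feasible subset of $C$ has value at most $T\le T(1+\varepsilon)^{-G}w$. By (2), these items contribute at most $\varepsilon w$ in total. When the coupling succeeds, $w$ times the payoff is thus at least the value of $\mathrm{ALG}$ minus $\varepsilon w$. Since $\mathrm{OPT}(X)\ge w\cdot\mathrm{opt}(J)$, the final bound in (4) holds again.

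*Step 2: hiding the levels.* Given the history, including the player's own actions, the simulation defines a distribution over the next action. This distribution does not depend on tokens that have not appeared, because the simulation has not used them. On histories of probability zero, use a fixed legal action.

For $k\le K$, consider a set $D$ of $k$ positive integers. Take every history of $\Gamma(R,\Sigma)$ with exactly $k$ distinct positive levels, and assign the elements of $D$ to those levels in increasing order. Color $D$ by the resulting table of action probabilities, rounded down to multiples of a constant $\zeta>0$. There are finitely many colors.

Apply the infinite Ramsey theorem for $k=1,\dots,K$ in turn. We obtain an infinite set $L$ such that, for each $k$, all $k$-subsets of $L$ have the same color. Define a strategy for $\Gamma(R,\Sigma)$ as follows: at a history with $k$ distinct positive levels, act as the simulation would if they were the $k$ smallest elements of $L$.

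Given any $J$, relabel its positive levels by elements of $L$, preserving their order. At every history, the new strategy and the simulation assign each action probabilities that differ by at most $\zeta$. The numbers of decisions and actions are finite. For sufficiently small $\zeta$, the two plays therefore have total variation distance at most $\varepsilon$. The payoff lies in $[0,\mathrm{opt}(J)]$, so (4) gives (3) with ratio $\rho-4\varepsilon$. ∎

The Ramsey argument is used only in the analysis. The algorithm will obtain its strategy from Lemma 4.1.

### 4.3 Reducing the Number of Valuable Items

Round every positive value down to a power of $1+\varepsilon$. From now on, $v$ and $\mathrm{OPT}$ refer to the rounded values.

Divide time into $T+3$ equal blocks, numbered $-1,0,\dots,T+1$. Let $S$ be the set of items in block $-1$, and let $V_0=f_S(1)$. An item outside $S$ is *cheap* if its value is at most $\delta V_0$. It is *kept* if it is not cheap and fewer than $1/\delta$ items of $S$ with the same value precede it in order of increasing size.

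Fix an optimal solution $O$ that, among the items of each value, takes an initial segment in size order. Such a solution exists by exchanging items of equal value.

**Lemma 4.3.** *Every item of $O\setminus S$ is cheap or kept. With probability at least $1-\varepsilon$, there are at most $K$ kept items.*

*Proof.* Let $i\in O\setminus S$ have value greater than $\delta V_0$. The items of $S$ with the same value that precede $i$ belong to $O$. They fit together, so their total value is at most $V_0$. There are therefore fewer than $1/\delta$ of them.

Each item is $T+2$ times as likely to lie outside $S$ as inside it, independently of the others. So the expected number of kept items is $T+2$ times the expected number of $i\in S$ that would be kept with respect to $S\setminus\{i\}$.

Set aside one most valuable item of $S$. Every other $i\in S$ satisfies

$$f_{S\setminus\{i\}}(1)\ge\max\{V_0-v_i,\ v_i\}\ge V_0/2 .$$

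If such an item would be kept, its value lies in $(\delta V_0/2,V_0]$. This interval contains at most $1+\log_{1+\varepsilon}(2/\delta)$ possible values, and at most $1/\delta$ items of each value qualify. The expected number of kept items is thus at most $\varepsilon K$. Markov's inequality completes the proof. ∎

### 4.4 The Algorithm

Draw $b$ uniformly from $\{0,\dots,W-1\}$. The value $(1+\varepsilon)^z$ has *window* $\lfloor(z-b)/W\rfloor$ and *offset* $(z-b)\bmod W$.

**Algorithm 1.**

1. Reject all items in blocks $-1$ and $0$. Let $R$ be the set of cheap items in block $0$.
2. Let $V$ be the smallest power of $1+\varepsilon$ that is at least $\max\{V_0,f_R(1)\}$. Dividing the values of $R$ by $V$ gives a reference set $\bar R$. If $V_0=0$, put $V=0$ and $\bar R=\emptyset$. Compute an optimal strategy for $\Gamma(\bar R,\Sigma)$.
3. Divide blocks $1,\dots,T$ into $N$ equal slots, so that block $\tau$ is phase $\tau$. A kept item arriving in these blocks becomes a token if its offset is at least $G$ and its value is at least $(1+\varepsilon)^{-G}V$.
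   - If $V>0$ and its window is no higher than that of $V$, it has level $0$ and worth $v_i/V$.
   - Otherwise, it has a positive level, ordered by window, and its exponent is its offset minus $G$.
4. Accept a token exactly when the strategy does. If two tokens share a slot, or more than $K$ appear, reject everything from then on.
5. If the strategy buys $y>0$ after phase $\tau$, collect cheap items in block $\tau+1$. Use the threshold of Lemma 3.2 with target $yV$ and $\kappa=\gamma V$. Accept each cheap item that precedes the threshold item, provided the total size collected in this block stays at most $g_R(yV)$.
6. Reject all other items.

Every accepted cheap item is covered by a cost that the strategy has already paid. The algorithm is therefore always feasible.

### 4.5 Analysis of the Algorithm

We allow slightly more additive error than in (3), for use in Section 5.

**Lemma 4.4.** *Let $\rho\in[0,1]$. Suppose that every strategy used in Step 2 has expected payoff at least $\rho\cdot\mathrm{opt}(J)-3\varepsilon$ for all $J$. Then Algorithm 1 is $(\rho-32\varepsilon)$-competitive.*

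*Proof.* Condition on $S$, and let $C$ be the set of cheap items. Each of the remaining blocks contains each item of $C$ independently with probability $p=1/(T+2)$. Set

$$a=\delta V_0,\qquad\Phi=\max\{V_0,f_C(1)\}\le2\,\mathrm{OPT},\qquad\mu=\gamma p\Phi/8 .$$

Let $\mathcal E$ be the event that the cheap items of each remaining block form a typical set, there are at most $K$ kept items, and no two tokens share a slot. If $V_0=0$, then $C$ is empty and we omit the first condition.

By Lemma 3.1, the first condition fails with probability at most $192\,\delta T^4(T+2)^3\le\varepsilon$. The second fails with probability at most $\varepsilon$ by Lemma 4.3. Given the second, the third fails with probability at most $K^2/N=\varepsilon$. Thus $\Pr[\mathcal E]\ge1-3\varepsilon$.

On $\mathcal E$, Lemma 3.1(ii) gives $f_R(1)\ge pf_C(1)-\mu$. It follows that

$$p\Phi/2\le V\le3\,\mathrm{OPT},\qquad\mu\le\gamma V/4,\qquad a\le\gamma V.\tag{5}$$

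By Lemma 3.2, a purchase of $y$ then delivers value at least $(y-3\gamma)V$.

Now condition on $S$, on $b$, on the arrival times of the cheap items, on the set of kept items arriving in blocks $1,\dots,T$, and on $\mathcal E$. This fixes $\bar R$ and the token multiset $J$. The tokens occupy uniformly random distinct slots, so the strategy's guarantee applies.

Let $O'$ be the set of items of $O$ that arrive in blocks $1,\dots,T$ and have offset at least $G$. This set is also fixed by the conditioning. By Lemma 4.3, each of its items is cheap or kept. We claim that the algorithm's conditional expected value is at least

$$\rho\,v(O')-24\varepsilon\,\mathrm{OPT}.\tag{6}$$

**Case 1: no token has positive level.** If $V=0$, then $O'$ is empty and (6) is immediate. Otherwise, let $J'=O'\cap J$ and $x=1-s(J')$. The kept items of $O'$ that are not tokens have total value at most $K(1+\varepsilon)^{-G}V\le\varepsilon V$. The cheap items of $O'$ have total size at most $x$. By Lemma 3.1(ii) and (5),

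$$Tf_R(x/T)\ge Tf_R(px)\ge Tpf_C(x)-T\mu\ge(1-2\varepsilon)\,v(O'\cap C)-\varepsilon V/4 .$$

Hence $V\cdot\mathrm{opt}(J)\ge v(O')-6\varepsilon\,\mathrm{OPT}$. The algorithm's value is at least $V$ times the payoff minus $3\gamma TV=3\varepsilon V$. Its conditional expectation is therefore at least $\rho V\cdot\mathrm{opt}(J)-6\varepsilon V$, which gives (6).

**Case 2: some token has positive level.** Let $w$ be the value with offset $G$ in the highest window containing a token. Tokens in this window have value $w$ times their worth, and $w\le\mathrm{OPT}$.

Both $V$ and all values in lower windows are at most $(1+\varepsilon)^{-G}w$. By (2), kept items in lower windows have total value at most $\varepsilon w$. By (2) and (5), the cheap items of $O'$ have value at most $\Phi\le3TV\le3\varepsilon w$. All other items of $O'$ are tokens at the highest level. Thus

$$w\cdot\mathrm{opt}(J)\ge v(O')-4\varepsilon\,\mathrm{OPT}.$$

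The algorithm's value is at least $w$ times the payoff, so its conditional expectation is at least $\rho\,v(O')-7\varepsilon\,\mathrm{OPT}$. This proves (6).

Finally, each item of $O$ arrives outside blocks $1,\dots,T$ with probability at most $3\varepsilon$, and has offset below $G$ with probability $\varepsilon$. Therefore

$$\mathbb E[v(O')\mathbf 1_{\mathcal E}]\ge(1-7\varepsilon)\,\mathrm{OPT}.$$

By (6), the expected value is at least $(\rho-31\varepsilon)\,\mathrm{OPT}$. Rounding the values costs at most another $\varepsilon$ in the ratio. ∎

*Proof of Theorem 1.1.* All sizes in $\bar R$ belong to $\Sigma$. Applying Lemma 4.2 to every $\rho<\rho(\Sigma)$ gives $\mathrm{val}(\bar R,\Sigma)\ge\rho(\Sigma)-4\varepsilon$. By Lemma 4.4, Algorithm 1 is $(\rho(\Sigma)-36\varepsilon)$-competitive.

The algorithm sorts two samples, builds and solves the program of Lemma 4.1, and processes each arrival by binary search and table lookup. The coefficients of the program have polynomial bit length. This gives the stated running time. ∎

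## 5 Computing the Ratio and Handling Arbitrary Sizes

### 5.1 A Fixed Set of Sizes

For finite $\Sigma$, let $m(\Sigma)$ be the infimum of $\mathrm{val}(R,\Sigma)$ over all reference sets with sizes in $\Sigma$. Lemmas 4.2 and 4.4 give

$$\rho(\Sigma)-4\varepsilon\le m(\Sigma)\le\rho(\Sigma)+32\varepsilon.\tag{7}$$

**Corollary 5.1.** *There is a multiset $C$ such that no ratio above $\rho(\Sigma)+37\varepsilon$ is achievable on instances consisting of $C$, at most $K$ further items, and items of value zero. If $\Sigma$ is rational, then $\rho(\Sigma)$ can be computed to any precision.*

*Proof.* For the first statement, choose $R$ with $\mathrm{val}(R,\Sigma)\le m(\Sigma)+\varepsilon$, and apply Lemma 4.2 and (7).

For the second, the game depends on $R$ only through $f_R$ on $[0,1]$. Only the first $\lceil1/\min\Sigma\rceil$ items in density order affect this function. Enumerate the finitely many possible size sequences of these items, and treat their values as real variables.

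The legal histories, the benchmarks, and the optimum of the linear program are all first-order definable over the reals from these variables. For rational $t$, the statement $m(\Sigma)<t$ is therefore decidable by Tarski's theorem [Tar51]. Binary search and (7) complete the proof. ∎

### 5.2 The $1$-$B$ Problem

To optimize over all $B$, we show that large capacities are never much harder than one explicit capacity. Write $\rho_B=\rho(\{1/B,1\})$ and $B_0=KT/\delta$.

**Lemma 5.2.** *If $B\ge B'\ge B_0$, then $\rho_B\ge\rho_{B'}-37\varepsilon$.*

*Proof.* Let $R$ be a reference set for capacity $B$, and define the concave function

$$h(x)=\min\{\delta B'x,\ f_R(x)\}.$$

Let $R'$ have items of size $1/B'$ and values $h(k/B')-h((k-1)/B')$ for $k=1,\dots,B'$, omitting zeros. These values are nonincreasing and at most $\delta$. Hence $R'$ is a reference set, and $h-\delta\le f_{R'}\le h$ on $[0,1]$.

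Play $\Gamma(R,\{1/B,1\})$ using an optimal strategy for $\Gamma(R',\{1/B',1\})$, treating tokens of size $1/B$ as having size $1/B'$. Actual sizes and costs are no larger than the simulated ones. Every action is therefore legal, and the payoff is unchanged.

Let $\mathrm{opt}'$ be the benchmark of the simulated game. If $J$ has a token of positive level, then $\mathrm{opt}'(J)=\mathrm{opt}(J)$, since all small tokens fit together in both games.

Otherwise, let $J'$ attain $\mathrm{opt}(J)$. If $J'$ is a single token of size $1$, it gives the same amount in both games. If $J'$ contains only small tokens, then

$$x'=\frac{1-|J'|/B'}{T}\ge\frac{1-\varepsilon}{T}\ge\frac1{\delta B'} .$$

Thus $h(x')=f_R(x')\ge(1-\varepsilon)f_R(1/T)$. In all cases, $\mathrm{opt}'(J)\ge(1-\varepsilon)\,\mathrm{opt}(J)-T\delta$.

By Lemma 4.2, the expected payoff is at least $(\rho_{B'}-5\varepsilon)\,\mathrm{opt}(J)-3\varepsilon$. Lemma 4.4 gives the claim. ∎

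*Proof of Theorem 1.2.* By Lemma 5.2, $\inf_B\rho_B$ is within $37\varepsilon$ of $\min_{B\le B_0}\rho_B$. Corollary 5.1 approximates each of these finitely many numbers, and also gives the other two statements. ∎

### 5.3 Arbitrary Real Sizes

*Proof of Theorem 1.3.* Divide all sizes by $1+\varepsilon$. We may now use capacity $1$, and we compete with capacity $T/(T+1)$. Run Algorithm 1, but round each token's size up to a multiple of $1/(K(T+1))$. Let $\Sigma$ be the set of these multiples in $(0,1]$. Cheap items keep their exact sizes.

Lemma 4.2 places no restriction on the sizes in the reference set, so $\mathrm{val}(\bar R,\Sigma)\ge\rho^*-4\varepsilon$. The linear program has size $O_\varepsilon(1)$, and the algorithm performs $O_\varepsilon(n\log n)$ operations.

In the analysis, take $O$ to be optimal for capacity $T/(T+1)$, again using an initial segment of each value. Lemma 4.3 is unchanged. Rounding at most $K$ tokens adds at most $1/(T+1)$ to the size of $O'$. So $O'$ remains feasible, and (6) still holds, with $\mathrm{OPT}$ denoting the optimum for capacity $1$. Any solution for capacity $1$ splits into at most three solutions for the smaller capacity. Hence $\mathrm{OPT}\le3v(O)$, and the ratio is $\rho^*-O(\varepsilon)$.

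For the remaining statements, fix $\rho>\rho^*$ and an $n$ for which ratio $\rho$ is not achievable. Describe an algorithm by its acceptance probability after every possible history. These descriptions form a compact product space. Being $\rho$-competitive on one instance is a closed condition. Therefore some finite family $\mathcal F$ of instances already rules out ratio $\rho$.

In $\mathcal F$, every infeasible set exceeds the capacity by at least some fixed positive amount. A smaller augmentation creates no new feasible sets, so it does not make $\rho$ achievable. The optimal augmented ratio thus tends to $\rho^*$.

The feasible sets of $\mathcal F$ are determined by finitely many weak and strict linear inequalities in the sizes, with integer coefficients. This system has a rational solution in $(0,1]$, with some common denominator $B$. Substituting these sizes would turn a $\rho$-competitive algorithm for $\Sigma_B$ into one for $\mathcal F$. Hence $\rho(\Sigma_B)\le\rho$. Since $\rho(\Sigma_B)\ge\rho^*$ for every $B$, we conclude that $\inf_B\rho(\Sigma_B)=\rho^*$. ∎

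## 6 Conclusion and Future Directions

Up to any fixed error, knapsack secretary is a game with a known supply of cheap items and a bounded number of unknown valuable ones. Solving this game gives both a nearly optimal algorithm and a nearly tight impossibility result.

A first direction is numerical. The game is much larger than the hard instances of [GPP26, BCFT26]. Smaller versions may give useful explicit bounds, and may indicate whether the general problem is harder than the $1$-$B$ problem.

A second direction is to remove the dependence on $|\Sigma|$ while keeping exact feasibility. It arises only from the sizes of the $K$ tokens, where rounding can destroy a packing that fits exactly. A computable rate at which $\min_{B'\le B}\rho(\Sigma_{B'})$ converges would also make $\rho^*$ computable.

Finally, our reduction uses the fact that all items compete for one resource. With an unbounded number of bins, the number of valuable items cannot be bounded in the same way. It remains open whether the generalized assignment problem admits such a scheme.
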